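\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Singularity of random symmetric matrices, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a uniformly random symmetric
$n\times n$ matrix with $\pm1$ entries is singular with probability at most
$\exp(-c\sqrt{n\log n})$. This is a theorem of Campos, Jenssen, Michelen and
Sahasrabudhe, who obtained $c=2^{-13}$; we obtain $c=1/30$. The vectors in the
usual union bound are never classified. Instead, a single inequality allows us
to sum over their coordinates one at a time.
\end{abstract}

\maketitle

\section{Introduction}

How likely is a square matrix of random signs to be singular? When all entries
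are independent, Koml\'os~\cite{Komlos} proved that the probability tends to
zero, Kahn, Koml\'os and Szemer\'edi~\cite{KKS} that it decays exponentially,
and Tikhomirov~\cite{Tikhomirov} that it is $(1/2+o(1))^n$. A recent preprint
of Hu, Song and Wu~\cite{HSW} gives the precise asymptotics.

Here we consider the symmetric model. Let $M_n$ be the symmetric $n\times n$
matrix whose entries on and above the diagonal are independent uniform signs.
Costello, Tao and Vu~\cite{CTV} showed that $\PP(\det M_n=0)\to0$, a fact of
which Ferber~\cite{Ferber} later gave a short proof. The rate was improved by
Nguyen~\cite{Nguyen}, Vershynin~\cite{Vershynin}, Ferber and Jain~\cite{FJ},
Campos, Mattos, Morris and Morrison~\cite{CMMM}, and Jain, Sah and
Sawhney~\cite{JSS}. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}
reached $\exp(-c\sqrt{n\log n})$ with $c=2^{-13}$. Their proof iterates a
greedy algorithm to obtain an inverse Littlewood--Offord theorem, uses it to
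partition the possible kernel vectors, and concludes with a decoupling-based
reduction quoted from~\cite{CMMM}.

Stronger bounds are now available, at the price of longer arguments. The same
authors proved an exponential bound in~\cite{CJMSexp}. Liang, Yu and
Yu~\cite{LYY} gave another proof, which combines decoupling, a comparison of
random subspaces and a corank theorem of Polavarapu~\cite{Polavarapu}. A
preprint of OpenAI~\cite{OpenAI} obtains $(1/2+o(1))^n$ using the geometry of
lattices. Our purpose is to show that the theorem of~\cite{CJMS} needs none of
this machinery. We use only Fourier analysis on $\Z_p$, the Cauchy--Davenport
inequality and Bertrand's postulate.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
\PP(\det M_n=0)\le \exp\Big(-\tfrac1{30}\sqrt{n\log n}\Big).
\]
\end{theorem}

The proof rests on a moment estimate, for which we need some notation.
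Throughout, $p$ is an odd prime and $\Z_p$ is the field with $p$ elements. For
$v\in\Z_p^s$ define
\[
r(v):=\frac1p\sum_{\xi\in\Z_p}\ \prod_{j=1}^s\big|\cos(2\pi\xi v_j/p)\big|
\qquad\text{and}\qquad
R(v):=\prod_{i=1}^{s} r(v_1,\dots,v_{i-1}),
\]
so that $r=R=1$ for the empty vector. If $\eps$ is uniform on $\{-1,1\}^s$,
then Fourier inversion gives
\begin{equation}\label{eq:atom}
\PP(\eps\cdot v=b)\le r(v)\qquad\text{for every } b\in\Z_p .
\end{equation}
Note that $0<r(v)\le 1$, and that $r(v)$ is unchanged by permuting the
coordinates or deleting zeros. Writing $vx$ for $v$ with $x\in\Z_p$ appended,
we also have $r(vx)\le r(v)$. Finally, let
\[
V_s:=\big\{v\in(\Z_p\setminus\{0\})^s:\ r(v)>4/p\big\}.
\]

\begin{theorem}\label{thm:moment}
Let $\lambda>0$ and $\delta:=21\lambda^{-1/2}+pe^{-\lambda/8}$. For every
integer $s\ge0$,
\[
\sum_{v\in V_s}R(v)\,r(v)^\lambda\le\delta^s .
\]
\end{theorem}

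\subsection{Discussion of proof}

Following \cite{FJ,CMMM,CJMS}, we work modulo a large prime and reduce to a
union bound over the vectors $v$ for which $r(v)$ is large. The next lemma
takes the place of \cite[Lemma~2.1]{CMMM}. Its proof is a direct count that
makes no distinction between ranks.

\begin{lemma}\label{lem:reduction}
Let $1\le m\le n$ be integers, let $\beta>0$, and put
\[
q:=\max_{w\in\Z_p^n}\ \sum_{v\ne0:\ r(v)>\beta}\PP(M_nv=w),
\]
where $v$ ranges over $\Z_p^n$. Then
\[
\PP(\det M_{n+1}=0)\le(n+1)\big(2^{-m}+3^m(\beta+q)\big).
\]
\end{lemma}

The union bound itself is as follows.

\begin{theorem}\label{thm:union}
Let $n$ be sufficiently large, let $L:=\sqrt{n\log n}$, and suppose that
$p\le 2e^{L/10}$. Then for every $w\in\Z_p^n$,
\[
\sum_{v\ne0:\ r(v)>4/p}\PP(M_nv=w)\le 2^{-n/5}.
\]
\end{theorem}

To prove it, we reveal the matrix row by row and find that
$\PP(M_nv=w)\le R(v)$. We then insert the weight $(p\,r(v)/4)^\lambda\ge1$,
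with $\lambda$ of order $\log p$. This costs a factor $\exp(O(\log^2p))$, but
the weighted sum can be bounded one coordinate at a time, and each non-zero
coordinate gains a factor $O(\lambda^{-1/2})$. Loss and gain balance when
$\log^2p$ is of order $n\log n$.

\medskip
\noindent\textbf{Remark.} Several ingredients come from earlier work. The
row-by-row bound appears in \cite[Section~2.2]{CMMM}, where it is used to
explain why such union bounds stop at $\exp(-c\sqrt{n\log n})$. The effect of
appending one coordinate drives the greedy algorithm of~\cite{CJMS}, and
averaging over coordinates in turn is in the spirit of~\cite{Tikhomirov}. In
Section~\ref{sec:fourier}, the Parseval estimate is a weighted form of one used
in \cite{TV,NV,CMMM}, and the sumset argument is that of
Hal\'asz~\cite{Halasz}, also used in~\cite{CJMS}. Taking differences to
linearise a quadratic equation, as we do for Lemma~\ref{lem:reduction}, is the
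idea behind decoupling in~\cite{CTV}. Our contribution is the weighted sum in
Theorem~\ref{thm:moment}, which replaces both the inverse theorem and the
partition, together with the short proof of Lemma~\ref{lem:reduction}.

\section{Proof of Theorem~\ref{thm:moment}}

We use the following lemma, proved in Section~\ref{sec:fourier}. It says that
few values of $x$ can be appended to $v$ without noticeably decreasing $r$.

\begin{lemma}\label{lem:fourier}
Suppose that $r(v)>4/p$ and $0<t\le1/2$. Then at most $16t/r(v)$ non-zero
elements $x\in\Z_p$ satisfy $r(vx)\ge e^{-t^2/2}\,r(v)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
For $0<y\le1$ we have
\[
y^\lambda=\int_0^\infty\one\big(y\ge e^{-t^2/2}\big)\,
\lambda te^{-\lambda t^2/2}\,dt .
\]
Fix $v\in V_s$, put $y=r(vx)/r(v)$ and sum over $x\neq0$. Using
Lemma~\ref{lem:fourier} for $t\le1/2$ and the trivial bound $p$ for $t>1/2$,
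we get
\[
\sum_{x\ne0}\Big(\frac{r(vx)}{r(v)}\Big)^{\lambda}
\le\frac{16}{r(v)}\int_0^\infty\lambda t^2e^{-\lambda t^2/2}\,dt
+pe^{-\lambda/8}
\le\frac{\delta}{r(v)},
\]
since the integral equals $\sqrt{\pi/(2\lambda)}$ and $r(v)\le1$. Every
element of $V_{s+1}$ has the form $vx$ with $v\in V_s$ and $x\ne0$, and
$R(vx)=R(v)r(v)$. Hence
\[
\sum_{u\in V_{s+1}}R(u)\,r(u)^\lambda
\le\sum_{v\in V_s}R(v)\,r(v)\sum_{x\ne0}r(vx)^\lambda
\le\delta\sum_{v\in V_s}R(v)\,r(v)^\lambda .
\]
For $s=0$ the sum is at most $1$, so the theorem follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove Lemma~\ref{lem:reduction} and Theorem~\ref{thm:union}, and then
combine them.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
If $\det M_{n+1}=0$, then over $\Z_p$ some column of $M_{n+1}$ lies in the span
of the others. By symmetry, at the cost of a factor $n+1$, it is enough to
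consider the last column. Write
\[
M_{n+1}=\begin{pmatrix}A&X\\X^T&a\end{pmatrix},
\]
where $A$ is distributed as $M_n$, and $X$ is uniform on $\{-1,1\}^n$ and
independent of $(A,a)$. The event in question is that $X$ belongs to
\[
S:=\big\{x\in\{-1,1\}^n:\ Ay=x\text{ and }y\cdot x=a
\text{ for some }y\in\Z_p^n\big\}.
\]

Let $W$ be the set of non-zero vectors in $\{-2,0,2\}^m\times\{0\}^{n-m}$. By
the union bound, with probability at least $1-3^mq$, every $z$ with $Az\in W$
satisfies $r(z)\le\beta$. Fix such an $A$, and fix $a$. For each $w\in W$ in
the image of $A$, choose $z_w$ with $Az_w=w$ and set
\[
H_w:=\{x\in\Z_p^n:\ 2z_w\cdot x=z_w\cdot w\}.
\]
By \eqref{eq:atom}, we have $\PP(X\in H_w)\le\beta$.

Now suppose that $x=Ay$ and $x'=Ay'$ are distinct points of $S$, with
$y\cdot x=y'\cdot x'=a$, which agree in their last $n-m$ coordinates. Then
$w:=x-x'=A(y-y')$ lies in $W$ and in the image of $A$. As $A$ is symmetric,
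\[
z_w\cdot(x+x')=w\cdot(y+y')=y\cdot Ay-y'\cdot Ay'=a-a=0 .
\]
Since $x+x'=2x-w$, this says that $x\in H_w$. Thus the points of $S$ outside
$\bigcup_wH_w$ are determined by their last $n-m$ coordinates, and so there are
at most $2^{n-m}$ of them. It follows that $\PP(X\in S)\le2^{-m}+3^m\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Reveal the entries $(M_n)_{i1},\dots,(M_n)_{ii}$ at step $i$, taking
$i=n,n-1,\dots,1$ in turn. After step $i$ the whole $i$th row is known. By
\eqref{eq:atom}, conditionally on the earlier steps and on $(M_n)_{ii}$, the
equation $(M_nv)_i=w_i$ holds with probability at most $r(v_1,\dots,v_{i-1})$.
Therefore $\PP(M_nv=w)\le R(v)$ for all $v$ and $w$.

The law of $M_n$ is invariant under simultaneous permutations of rows and
columns, so we may move the non-zero coordinates of $v$ to the front before
applying this bound. If these coordinates form the vector $u\in V_s$, the bound
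becomes $R(u)\,r(u)^{n-s}$. Summing over the possible supports gives
\begin{equation}\label{eq:sum}
\sum_{v\ne0:\ r(v)>4/p}\PP(M_nv=w)
\le\sum_{s=1}^n\binom ns\sum_{u\in V_s}R(u)\,r(u)^{n-s}.
\end{equation}
We apply Theorem~\ref{thm:moment} with $\lambda=L$. For large $n$ we have
\[
\delta\le21(n\log n)^{-1/4}+2e^{-L/40}\le n^{-1/4}.
\]

Suppose first that $1\le s\le n/2$. The mean of $\cos^2(2\pi\xi u_1/p)$ over
$\xi\in\Z_p$ is $1/2$, so $r(u)\le2^{-1/2}$ by Cauchy--Schwarz. Thus
$r(u)^{n-s}\le2^{-n/4+L/2}\,r(u)^L$, and these terms contribute to
\eqref{eq:sum} at most
\[
2^{-n/4+L/2}(1+\delta)^n=2^{-n/4+o(n)}.
\]
If $s>n/2$, we use
$r(u)^{n-s}\le1\le(p\,r(u)/4)^L\le n^{n/10}\,r(u)^L$. These terms contribute
at most
\[
n^{n/10}\,2^n\,\delta^{n/2}\le2^n\,n^{-n/40}.
\]
For large $n$, the two contributions add up to at most $2^{-n/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
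Let $L=\sqrt{n\log n}$. By Bertrand's postulate there is a prime $p$ with
$e^{L/10}\le p\le2e^{L/10}$. Take $\beta=4/p$ and $m=\lceil L/20\rceil$ in
Lemma~\ref{lem:reduction}. Theorem~\ref{thm:union} gives $q\le2^{-n/5}\le\beta$
for large $n$. Since $6<e^2$, we have $6^m=o(p)$, and so
$3^m(\beta+q)\le2^{-m}$. Hence
\[
\PP(\det M_{n+1}=0)\le2(n+1)\,2^{-L/20}.
\]
As $(\log2)/20>1/30$, the right-hand side is at most
$\exp\big(-\frac1{30}\sqrt{(n+1)\log(n+1)}\big)$ for large $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:fourier}}\label{sec:fourier}

We use the Cauchy--Davenport inequality (see \cite[Chapter~5]{TVbook}) in its
iterated form: if $B\subseteq\Z_p$ is non-empty, then the $k$-fold sumset
$B+\dots+B$ has at least $\min\{p,\ k(|B|-1)+1\}$ elements.

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Write $r=r(v)$. Define a probability measure $\nu$ on $\Z_p$ and a function $D$
on $\Z_p$ by
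\[
\nu(\xi):=\frac1{pr}\prod_j\big|\cos(2\pi\xi v_j/p)\big|,
\qquad
D(x):=\Big(\sum_\xi\nu(\xi)\sin^2(2\pi\xi x/p)\Big)^{1/2},
\]
and let $B_t:=\{x\in\Z_p:D(x)\le t\}$, noting that $0\in B_t$. By
Cauchy--Schwarz,
\[
\frac{r(vx)}{r}=\sum_\xi\nu(\xi)\big|\cos(2\pi\xi x/p)\big|
\le\big(1-D(x)^2\big)^{1/2}\le e^{-D(x)^2/2}.
\]
So every $x$ counted in the lemma lies in $B_t\setminus\{0\}$, and it suffices
to show that $|B_t|-1\le16t/r$.

We have $1-2D(x)^2=\sum_\xi\nu(\xi)\cos(4\pi\xi x/p)$, which is the real part
of the Fourier transform of $\nu$ at $2x$. Parseval's identity and the bound
$\nu(\xi)\le1/(pr)$ therefore give
\[
\frac{|B_{1/2}|}{4}\le\sum_{x\in\Z_p}\big(1-2D(x)^2\big)^2
\le p\sum_\xi\nu(\xi)^2\le\frac1r .
\]
In particular, $|B_{1/2}|\le4/r<p$.

Finally, $D(x+y)\le D(x)+D(y)$, by the inequality
$|\sin(\alpha+\alpha')|\le|\sin\alpha|+|\sin\alpha'|$ and the triangle
inequality in $L^2(\nu)$. So, with $k:=\lfloor1/(2t)\rfloor\ge1/(4t)$, the
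$k$-fold sumset of $B_t$ is contained in $B_{1/2}$, which is not all of $\Z_p$.
Cauchy--Davenport now yields $k(|B_t|-1)\le4/r$, and hence
$|B_t|-1\le16t/r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJMS} M.~Campos, M.~Jenssen, M.~Michelen and J.~Sahasrabudhe,
\emph{Singularity of random symmetric matrices revisited}, arXiv:2011.03013.

\bibitem{CJMSexp} M.~Campos, M.~Jenssen, M.~Michelen and J.~Sahasrabudhe,
\emph{The singularity probability of a random symmetric matrix is exponentially
small}, arXiv:2105.11384.

\bibitem{CMMM} M.~Campos, L.~Mattos, R.~Morris and N.~Morrison,
\emph{On the singularity of random symmetric matrices}, Duke Math. J.
\textbf{170} (2021); arXiv:1904.11478.

\bibitem{CTV} K.~Costello, T.~Tao and V.~Vu, \emph{Random symmetric matrices
are almost surely nonsingular}, Duke Math. J. \textbf{135} (2006), 395--413.

\bibitem{Ferber} A.~Ferber, \emph{Singularity of random symmetric matrices --
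simple proof}, C. R. Math. \textbf{359} (2021), 743--747.

\bibitem{FJ} A.~Ferber and V.~Jain, \emph{Singularity of random symmetric
matrices -- a combinatorial approach to improved bounds}, Forum Math. Sigma
\textbf{7} (2019); arXiv:1809.04718.

\bibitem{Halasz} G.~Hal\'asz, \emph{Estimates for the concentration function of
combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8}
(1977), 197--211.

\bibitem{HSW} X.~Hu, Z.~Song and X.~Wu, \emph{Sharp singularity asymptotics for
discrete random matrices}, arXiv:2609.39463.

\bibitem{JSS} V.~Jain, A.~Sah and M.~Sawhney, \emph{On the smallest singular
value of symmetric random matrices}, arXiv:2011.02344.

\bibitem{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi, \emph{On the probability
that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8}
(1995), 223--240.

\bibitem{Komlos} J.~Koml\'os, \emph{On the determinant of $(0,1)$ matrices},
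Studia Sci. Math. Hungar. \textbf{2} (1967), 7--21.

\bibitem{LYY} H.~Liang, K.~Yu and T.~Yu, \emph{Exponential singularity and rank
bounds for random symmetric matrices}, arXiv:2610.39424.

\bibitem{Nguyen} H.~Nguyen, \emph{Inverse Littlewood--Offord problems and the
singularity of random symmetric matrices}, Duke Math. J. \textbf{161} (2012),
545--586.

\bibitem{NV} H.~Nguyen and V.~Vu, \emph{Optimal inverse Littlewood--Offord
theorems}, Adv. Math. \textbf{226} (2011), 5298--5319.

\bibitem{OpenAI} OpenAI, \emph{The sharp exponential rate of singularity for
symmetric Bernoulli matrices}, preprint, October 2026,
\texttt{github.com/openai/math}.

\bibitem{Polavarapu} A.~R.~Polavarapu, \emph{Exponential rank bounds for random
matrices}, arXiv:2606.25204.

\bibitem{TVbook} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.

\bibitem{TV} T.~Tao and V.~Vu, \emph{On the singularity probability of random
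Bernoulli matrices}, J. Amer. Math. Soc. \textbf{20} (2007), 603--628.

\bibitem{Tikhomirov} K.~Tikhomirov, \emph{Singularity of random Bernoulli
matrices}, Ann. of Math. \textbf{191} (2020), 593--634.

\bibitem{Vershynin} R.~Vershynin, \emph{Invertibility of symmetric random
matrices}, Random Structures Algorithms \textbf{44} (2014), 135--182.

\end{thebibliography}

\end{document}
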